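# A sharp comparison between distributional and Lusternik–Schnirelmann category

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite complex with torsion-free fundamental group we prove
$$\operatorname{dcat}X\ge\min\{\operatorname{cat}X,\ 4\operatorname{cat}X-2\dim X+1\},$$
and we show that this bound is sharp. The equality dcat = cat holds for all closed $n$-manifolds with torsion-free fundamental group if and only if $n\le5$. For arbitrary fundamental groups we characterize the equality dcat = dim by an exterior power of the Berstein–Schwarz class. We decide this equality for every lens space and compute dcat for every closed 3-manifold.

## 1. Introduction

Complexes and manifolds are connected unless they occur as subspaces or auxiliary $G$-complexes. Let $P$ be the space of paths in $X$ ending at a base point $x_0$. Let $\mathcal B_k(P)$ be the space of probability measures on $P$ with at most $k$ atoms, with the Lévy–Prokhorov metric. A **$k$-section** over $A\subset X$ is a continuous map $s:A\to\mathcal B_k(P)$ such that every atom of $s(x)$ starts at $x$. The distributional category $\operatorname{dcat}X$ is the least $k$ such that $X$ has a $(k+1)$-section [DJ]; see also [KW]. It is at most the Lusternik–Schnirelmann category $\operatorname{cat}X$.

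### Previous results

Knudsen and Weinberger [KW] proved dcat = cat for classifying spaces of torsion-free groups. Jauhari and Knudsen [JK] extended the lower bound to groups with torsion, using the family of finite subgroups. Rational cup-length is also a lower bound [DJ, DG].

A closed $n$-manifold $M$ is essential exactly when $\operatorname{cat}M=n$ [KR]. The main theorem of Jauhari [J] says that $\operatorname{dcat}M=n$ if $M$ is essential, $\pi_1M$ is torsion-free, and $M$ satisfies a homological condition called the cap property. He extends this to connected sums with such an $M$, and computes dcat for closed 3-manifolds with torsion-free fundamental group. Jauhari and Oprea [JO] obtain versions for the distributional one-category, again using the cap property.

With torsion the two invariants can differ: $\operatorname{dcat}\mathbb RP^n=1$ [DJ, KW], and further examples appear in [JO, D2]. For lens spaces, Dranishnikov [D2] proved $\operatorname{dcat}L^n_m\le m-1$. He proved equality when $m$ is prime and $n\ge m$, and when $m$ is an odd prime power and $n$ is large.

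### New results

**Theorem A.** Let $X$ be a finite complex with $\dim X=n$ and $\operatorname{cat}X=c$. Suppose that $\pi_1X$ has no nontrivial element of order at most $c$. Then
$$\operatorname{dcat}X\ \ge\ \min\{c,\ 4c-2n+1\}.$$
In particular, $\operatorname{dcat}X=\operatorname{cat}X$ whenever $c\ge(2n-1)/3$.

The case $c=n$ removes the cap property from Jauhari's theorem and weakens torsion-freeness. The full theorem also replaces essentiality by $c\ge(2n-1)/3$. Both the inequality and this threshold are optimal.

**Theorem B.**

1. Whenever $n/2\le c\le n$, equality holds in Theorem A for some $n$-complex of category $c$ with free abelian fundamental group.
2. Whenever $n\ge6$ and $n/2\le c<(2n-1)/3$, there is a closed smooth $n$-manifold $M$ with free abelian fundamental group and $\operatorname{dcat}M<\operatorname{cat}M=c$.

For $c=n/2$ these examples are simply connected. As far as I know, all earlier examples with dcat < cat have torsion in the fundamental group.

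**Theorem C.** Every closed manifold $M$ of dimension at most 5 with torsion-free fundamental group satisfies $\operatorname{dcat}M=\operatorname{cat}M$. This fails in every dimension $n\ge6$.

Now let $\pi=\pi_1X$ be arbitrary. Let $I\subset\mathbb Z\pi$ be the augmentation ideal and $\beta\in H^1(X;I)$ the Berstein–Schwarz class. Define
$$\lambda_j(X)\in H^j(X;\Lambda^jI)$$
to be the image of $\beta^j$ under $I^{\otimes j}\to\Lambda^jI$.

**Theorem D.** Let $n\ge3$.

1. A finite $n$-complex or closed $n$-manifold $X$ has $\operatorname{dcat}X=n$ if and only if $\lambda_n(X)\neq0$.
2. For closed $n$-manifolds, $\operatorname{dcat}(M\#N)=n$ if and only if $\operatorname{dcat}M=n$ or $\operatorname{dcat}N=n$.

**Theorem E.**

1. A lens space of odd dimension $n\ge3$ with fundamental group $\mathbb Z/m$ has dcat equal to $n$ if and only if $m$ does not divide $n!/\lfloor n/2\rfloor!$.
2. Let $M$ be a closed 3-manifold.
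   - If $M$ is $S^3$ or $\mathbb RP^3$, then $\operatorname{dcat}M=1$.
   - If $M$ is any other connected sum of $S^2$-bundles over $S^1$ and copies of $\mathbb RP^3$, $\pm L(3,1)$, $\pm L(6,1)$, then $\operatorname{dcat}M=2$.
   - In all remaining cases, $\operatorname{dcat}M=3$.

In particular $\operatorname{dcat}(\mathbb RP^2\times S^1)=3$, a value asked for in [J, §5.1].

## 2. Preliminaries

We use the following facts from [DJ]. The invariant dcat is a homotopy invariant, vanishes only for contractible spaces, and does not increase on passing to a cover. The $k$-sections are the sections of a Hurewicz fibration over $X$ with fibre $\mathcal B_k(\Omega)$, where $\Omega=\Omega X$.

A finite $n$-complex or closed $n$-manifold is homotopy equivalent to a finite simplicial complex of dimension $n$, so we take $X$ to be one. Let $q:P\to\widetilde X$ send a path to its homotopy class rel endpoints. A subset of $X$ is **categorical** if $P\to X$ has a section over it. It is **liftable** if $\widetilde X\to X$ has a section over it.

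Let $J_r\to X$ be the $r$-fold fibrewise join of $P\to X$, with Milnor's topology, and regard $J_r\subset J_{r+1}$. We use these standard facts [M, S, CLOT].

- $J_r\to X$ is a fibration. It has a section over a subcomplex exactly when that subcomplex is covered by $r$ relatively open categorical sets.
- A join of $r$ nonempty spaces is $(r-2)$-connected. A join of $r$ path-connected spaces is $(2r-2)$-connected.
- For $r\ge3$, the primary obstruction to a section of $J_r$ is $\pm\beta^r\in H^r(X;I^{\otimes r})$.
- If $X$ is simply connected, the primary obstruction for $J_2$ is $\pm\iota^2\in H^4(X;\pi_2\otimes\pi_2)$, where $\iota\in H^2(X;\pi_2X)$ is the fundamental class.

The map $\sum t_i\gamma_i\mapsto\sum t_i\delta_{\gamma_i}$ turns sections of $J_r$ into $r$-sections.

**Lemma 2.1.** A locally closed categorical set $A\subset X$ has an open categorical neighbourhood.

*Proof.* Choose an open set $O$ in which $A$ is closed. The contraction of $A$, the inclusion of $O$ and the constant map define a map $A\times[0,1]\cup O\times\{0,1\}\to X$. Since $X$ is an ANR, it extends to a neighbourhood in $O\times[0,1]$. That neighbourhood contains $V\times[0,1]$ for some open $V\supset A$. ∎

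**Lemma 2.2.** Let $s$ be a $k$-section over $X$. The set where $s$ has at least $j$ atoms is open. On the set where it has exactly $j$ atoms, these are locally given by $j$ continuous maps to $P$.

*Proof.* Take arbitrarily small disjoint balls about the atoms of $s(x)$. For $x'$ near $x$, each ball has positive $s(x')$-measure. If $s(x')$ has as many atoms as $s(x)$, each ball contains exactly one. ∎

**Lemma 2.3.** Let $d\ge3$ and $\dim X\le d$, and suppose that the fibre $F$ of $J_r$ is $(d-2)$-connected. Let $K\subset\pi_{d-1}F$ be a $\pi$-submodule whose elements become null-homotopic in $\mathcal B_r(\Omega)$. If the primary obstruction maps to zero in $H^d(X;\pi_{d-1}F/K)$, then $X$ has an $r$-section. On $X^{(d-2)}$ it may be taken to come from any prescribed section of $J_r$.

*Proof.* Extend the prescribed section over $X^{(d-1)}$. By hypothesis, its obstruction cocycle is cohomologous to a $K$-valued cocycle. After changing the section on the interiors of the $(d-1)$-cells, the obstruction cocycle is itself $K$-valued. The associated $r$-section then has zero obstruction on every $d$-cell, so it extends. ∎

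## 3. Proof of Theorem A

We first extract an open cover from a $k$-section. The freeness of the action on finite subsets is the observation behind the theorem of [KW], and pushing measures to the universal cover is used in [JO]. The additional point here is that if $k$ paths occupy more than $k/2$ homotopy classes, then some path is alone in its class.

**Proposition 3.1.** Suppose that $X$ has a $k$-section and $\pi$ has no nontrivial element of order at most $k$. Then $X$ is covered by $\lfloor k/2\rfloor$ liftable open sets together with $\lceil k/2\rceil$ categorical open sets.

*Proof.* Let $\pi$ act by translation on its nonempty subsets of size at most $k$. The stabilizer of such a subset acts freely on it, so has order at most $k$, so is trivial. Hence we can choose one element of each such subset in a translation-equivariant way.

The transition functions of $\widetilde X\to X$ are translations. We therefore have a **selection rule**, compatible with local trivializations, which picks one point from each nonempty set of at most $k$ points in a fibre.

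Let $s$ be the $k$-section, and put $\bar s=q_*s$ and $h=\lfloor k/2\rfloor$. In a local trivialization, the weights of $\bar s(x)$ are continuous nonnegative functions with sum 1. They thus define a continuous map to $\ell^1(\pi)$. So their decreasing rearrangement $b_1(x)\ge b_2(x)\ge\cdots$ consists of continuous functions on $X$.

On the open set $U_i=\{b_i>b_{i+1}\}$, the set of the $i$ heaviest points is locally constant in trivializations. By the selection rule, $U_i$ is liftable. The sets $U_1,\dots,U_h$ contain every $x$ for which $\bar s(x)$ has at most $h$ atoms.

Call an atom of $s(x)$ *isolated* if no other atom has the same image under $q$. For $h<j\le k$, let $S_j$ be the set of $x$ such that $s(x)$ has exactly $j$ atoms, at least one of them isolated. If $\bar s(x)$ has more than $h$ atoms, then $s(x)$ has an isolated atom, because $2(h+1)>k$. Thus $U_1,\dots,U_h,S_{h+1},\dots,S_k$ cover $X$.

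By Lemma 2.2, the set where $s$ has exactly $j$ atoms is locally closed, and the atoms vary continuously on it. Whether two of them have the same image under $q$ is locally constant there. Hence $S_j$ is locally closed. Applying the selection rule to the classes of the isolated atoms picks one atom continuously over $S_j$. So $S_j$ is categorical, and Lemma 2.1 enlarges it to an open categorical set. ∎

Next we trade liftable sets for categorical ones.

**Lemma 3.2.** Let $A\subset B\subset X$ be subcomplexes, with $B$ liftable and $\dim B\le2r+1$. Every section of $J_r$ over $A$ extends to a section of $J_{r+1}$ over $B$.

*Proof.* Fix a lift $\sigma:B\to\widetilde X$ and put
$$P^0=\{\gamma\in P|_B: q(\gamma)=\sigma(\gamma(0))\}.$$
This is a fibration over $B$ with path-connected fibres. Choose a loop $\omega_g$ representing each $g\in\pi$. For $\gamma\in P|_B$ there is a unique $g$ with $\gamma\omega_g\in P^0$, and $g$ is locally constant in $\gamma$. Thus $\rho(\gamma)=\gamma\omega_g$ is a continuous fibrewise map $P|_B\to P^0$.

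Write the given section as $\sum_{i=1}^rt_i\gamma_i$. For $i=r,r-1,\dots,1$ in turn, transfer the weight $t_i$ linearly from $\gamma_i$ in slot $i$ to $\rho(\gamma_i)$ in slot $i+1$. Slot $i+1$ is empty when this step begins. This gives a vertical homotopy in $J_{r+1}$ to a section of the $(r+1)$-fold fibrewise join of $P^0$.

That join has $2r$-connected fibres, so the new section extends over $B$. By the homotopy lifting extension property, the original section extends as well. ∎

The next proposition is a relative form of Dranishnikov's inequality $\operatorname{cat}X\le\frac12(\dim X+\operatorname{cat}(X\to B\pi))$ [D1], which corresponds to taking the categorical sets empty.

**Proposition 3.3.** Suppose that $X$ is covered by $h\ge1$ liftable open sets and $l\ge1$ categorical open sets, some possibly empty. If $n=\dim X\le h+2l$, then $\operatorname{cat}X\le h+l-1$.

*Proof.* Subdivide $X$ so that the open star of each vertex lies in a member of the cover. Colour the vertex by one such member. Give a simplex *rank* $h+1$ if one of its vertices has a categorical colour. Otherwise, let its rank be the number of colours on its vertices. Rank is nondecreasing under inclusion.

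Simplices of the barycentric subdivision are chains $\tau_0<\dots<\tau_p$. The closed simplex of such a chain lies in the original open star of every vertex of $\tau_0$. Let $Z_j$ be the subcomplex of chains with $\operatorname{rank}\tau_0\ge j$. Then
$$Z_{h+1}\subset Z_h\subset\dots\subset Z_1=X.$$
The $l$ categorical sets cover $Z_{h+1}$, so $J_l$ has a section over it.

Let $1\le j\le h$, put $r=l+h-j$, and suppose that $J_r$ has a section over $Z_{j+1}$. For each set $S$ of $j$ liftable colours, let $B_S$ be the union of the closed simplices whose $\tau_0$ has colour set exactly $S$. Then $B_S$ is a liftable subcomplex. Since such a $\tau_0$ has dimension at least $j-1$,
$$\dim B_S\le n-j+1\le2l+(h-j)+1\le2r+1.$$
By Lemma 3.2, the section over $B_S\cap Z_{j+1}$ extends to a section of $J_{r+1}$ over $B_S$.

Each simplex of $Z_j$ outside $Z_{j+1}$ lies in exactly one $B_S$, namely the one for which $S$ is the colour set of its $\tau_0$. The extensions therefore patch to a section of $J_{r+1}$ over $Z_j$. Descending induction on $j$ gives a section of $J_{h+l}$ over $X$. ∎

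*Proof of Theorem A.* Suppose that $k=\operatorname{dcat}X+1\le c$. Then $X$ is not contractible, so $k\ge2$. Put $h=\lfloor k/2\rfloor$.

By Proposition 3.1, after adding empty sets, $X$ is covered by $h$ liftable and $c-h$ categorical open sets. Since $\operatorname{cat}X>c-1$, Proposition 3.3 forces $n>h+2(c-h)$. Thus $h\ge2c-n+1$, and
$$\operatorname{dcat}X=k-1\ge2h-1\ge4c-2n+1.\qquad∎$$

## 4. Proof of Theorem B

Put $a=2c-n$ and $m=n-c$, so that $n=a+2m$ and $c=a+m$. Suppose $Y$ is a simply connected $2m$-complex with $\mathbb F_2$-cup-length at least $m$. Then $\operatorname{cat}(T^a\times Y)=c$, by the cup-length bound, the inequality $\operatorname{cat}Y\le m$, and the product inequality for cat.

### Part 1

Take $Y=\mathbb RP^m\wedge\mathbb RP^m$, which is a point if $m=0$. It is simply connected. For $m\ge1$, the product $xy\in H^2(Y;\mathbb F_2)$ of the two generators satisfies $(xy)^m\ne0$.

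Recall the 2-section of $\mathbb RP^m$ from [DJ, KW]. Normalize closed geodesics to have length 1. A point $u$ at distance $\theta>0$ from the base point is joined to it by two complementary arcs, of lengths $\theta$ and $1-\theta$. Give these the weights $1-\theta$ and $\theta$ respectively. At the base point take the constant path.

For $(u,z)\in\mathbb RP^m\times\mathbb RP^m$, push this measure forward by $\gamma\mapsto\gamma\wedge z$. If $u$ or $z$ is the base point, the result is the Dirac measure on the constant path. So the construction descends to a 2-section of $Y$.

Its product with an $(a+1)$-section of $T^a$ is a $(2a+2)$-section of $T^a\times Y$. Hence
$$\operatorname{dcat}(T^a\times Y)\le\min\{c,2a+1\}=\min\{c,4c-2n+1\}.$$
Theorem A gives equality.

### Part 2

The hypotheses give $m\ge3$ and $m\ge a+2$.

**The manifold.** In $Q=(S^2)^m$, represent twice each standard generator of $\pi_2$ by disjoint embedded spheres. Their normal bundles are stably trivial of rank at least 4, hence trivial. Let $Y$ be the result of surgery on them, and let $W$ be the trace.

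Up to homotopy, $W$ is obtained from $Q$ by attaching 3-cells, and from $Y$ by attaching cells of dimension $2m-2\ge4$. So $Y$ is simply connected and $\pi_2Y=(\mathbb Z/2)^m$, with basis $e_1,\dots,e_m$.

The dual classes $x_i\in H^2(W;\mathbb F_2)$ restrict to the standard generators on $Q$. Since $H^4(W;\mathbb F_2)\to H^4(Q;\mathbb F_2)$ is injective, $x_i^2=0$. Since $Y$ and $Q$ are homologous in $W$, the product $x_1\cdots x_m$ is nonzero on $Y$. Thus $M=T^a\times Y$ has category $c$. We will construct a $c$-section of $M$.

**A 2-section over the 4-skeleton.** Triangulate $Y$ and apply Lemma 2.3 to $Y^{(4)}$, with $r=2$ and $d=4$. The map $\Omega*\Omega\to\mathcal B_2(\Omega)$ is invariant under exchanging the factors. It therefore kills the subgroup
$$K=\langle e_i\otimes e_j+e_j\otimes e_i\rangle\subset\pi_2Y\otimes\pi_2Y=\pi_3(\Omega*\Omega).$$
Modulo $K$, the obstruction $\iota^2=\sum_{i,j}x_ix_j\,e_i\otimes e_j$ becomes
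$$\sum_i x_i^2\,e_i\otimes e_i+2\sum_{i<j}x_ix_j\,e_i\otimes e_j=0.$$
So there is a 2-section $s_2$ over $Y^{(4)}$. Since $J_1$ has a section over $Y^{(1)}$, we may take $s_2$ to have just one atom there.

**Extension to $Y$.** For $3\le j\le m$, let $\Gamma_j$ be the graph in the barycentric subdivision spanned by the barycentres of simplices of dimensions $2j-1$ and $2j$. Since $Y$ is simply connected, there is a 1-section $s_j$ over $\Gamma_j$.

Barycentric coordinates write each $y\in Y$ as $\sum_{j=2}^mv_jy_j$, with $y_2\in Y^{(4)}$ and $y_j\in\Gamma_j$ for $j\ge3$. Here $y_j$ is defined and continuous where $v_j>0$. Precede the paths of $s_j(y_j)$ by the segment from $y$ to $y_j$, and add the resulting measures with weights $v_j$.

This gives a continuous family $s$ of measures on paths from $y$ to the base point. Over $Y^{(d)}$ it has at most $\varphi(d)$ atoms, where
$$\varphi(0)=\varphi(1)=1,\qquad\varphi(2)=2,\qquad\varphi(d)=\lceil d/2\rceil\quad(d\ge3).$$
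Note that $\varphi(d)\le1+d/2$, with strict inequality for $d\ge3$.

**The product.** Put $h=a+1$, so $h<m$. Deform the diagonal $Y\to Y^h$ to a cellular map $(g_1,\dots,g_h)$. Let $\mu_i(y)$ be the measure $s(g_i(y))$, with its paths preceded by the track of the deformation from $y$ to $g_i(y)$.

For each $y$ there are $d_i$ with $g_i(y)\in Y^{(d_i)}$ and $\sum d_i\le2m$. Hence the measures $\mu_i(y)$ have in total at most $\sum\varphi(d_i)\le h+m$ atoms. Equality $\sum\varphi(d_i)=h+m$ would require every $d_i\le2$ and $\sum d_i=2m$, which is impossible since $h<m$. So they have at most $h+m-1=c$ atoms.

Let $t\mapsto\sum_{i=1}^hu_i(t)\alpha_i(t)$ be a section of $J_h$ for $T^a$. Then
$$(t,y)\longmapsto\sum_{i=1}^hu_i(t)\,\bigl(\delta_{\alpha_i(t)}\times\mu_i(y)\bigr)$$
is a $c$-section of $M$. Thus $\operatorname{dcat}M<c$. ∎

## 5. Proof of Theorem C

**Lemma 5.1.** Suppose that $\operatorname{dcat}X\le1$.

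1. For any commutative ring $R$ and classes $u,v\in H^{>0}(X;R)$, we have $2uv=0$.
2. If $u,v\in H^2(X;\mathbb F_2)$ and $uv=0$, then $u\,Sq^1v=0$.

*Proof.* Let $N$ be the open set where a given 2-section has two atoms. By Lemma 2.2 the atoms form a double cover $\widehat N\to N$. The paths themselves give a null-homotopy of $\widehat N\to X$.

The closed set $X\setminus N$ is categorical. By Lemma 2.1 it lies in the interior of a categorical subcomplex $D$ of some subdivision. By homotopy extension there is a map $g\simeq\mathrm{id}_X$ with $g(D)\subset\{x_0\}$. In positive degrees define
$$e:H^*(X)=H^*(X,x_0)\xrightarrow{\ g^*\ }H^*(X,D)\cong H^*(N,N\cap D).$$
The map $e$ is injective and satisfies $e(uv)=e(u)\cdot v|_N$.

A class $v$ of positive degree vanishes on $\widehat N$, so the transfer gives $2v|_N=0$. This proves (1).

For (2), let $w\in H^1(N;\mathbb F_2)$ classify the double cover. The Gysin sequence gives $v|_N=wz$ for some $z\in H^1(N;\mathbb F_2)$. Hence $Sq^1v|_N=v|_N\,(w+z)$, and
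$$e(u\,Sq^1v)=e(uv)(w+z)=0.\qquad∎$$

*Proof of Theorem C.* For $n\ge6$, apply Theorem B(2) with $c=\lceil n/2\rceil$. The case $n=1$ is clear, so let $2\le n\le5$.

If $\operatorname{cat}M\ge3$, Theorem A applies. Since $\operatorname{dcat}M\ge1$, it remains to show that $\operatorname{dcat}M=1$ implies $\operatorname{cat}M=1$. We show that such an $M$ is a homotopy sphere.

By Proposition 3.1 with $k=2$, a finite model of $M$ is covered by two liftable open sets. Its classifying map therefore factors up to homotopy through the graph $(\pi*\pi)/\pi$, where $*$ is the join. So $\pi$ embeds in a free group and is free.

If $\pi\ne1$, an orientable cover of degree at most two has positive first Betti number. Poincaré duality then contradicts Lemma 5.1(1) over $\mathbb Q$. Thus $M$ is simply connected, which settles $n\le3$.

For $n=4,5$, Poincaré duality and Lemma 5.1(1) show that $H^2(M;\mathbb Z/r)$ is killed by 2 for every $r$. So $H_2(M)$ is an elementary abelian 2-group.

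If $n=4$, then $H_2(M)$ is also free, so it vanishes. If $n=5$, then $H^4(M;\mathbb F_2)=0$ and $Sq^1:H^2(M;\mathbb F_2)\to H^3(M;\mathbb F_2)$ is an isomorphism. By Lemma 5.1(2), the duality pairing of $H^2$ with $H^3$ is zero, so again $H_2(M)=0$. In both cases $M$ is a homotopy sphere. ∎

## 6. Proof of Theorem D

Let $\Delta(\pi)$ be the full simplex on the set $\pi$, with the translation action.

**Lemma 6.1.** If $\operatorname{dcat}X<j$, then after subdividing $X$ there is an equivariant simplicial map $\widetilde X\to\Delta(\pi)^{(j-1)}$, and $\lambda_j(X)=0$.

*Proof.* Let $s$ be a $j$-section, and let $O\subset\widetilde X$ be the set of all atoms of the measures $q_*s(x)$. It is open, and its translates $gO$, $g\in\pi$, cover $\widetilde X$ with multiplicity at most $j$.

Subdivide $X$ so that every open vertex star in $\widetilde X$ lies in a translate. Label the vertices equivariantly by elements $g$ for which the star lies in $gO$. Each simplex carries at most $j$ labels, so the labelling defines the required map.

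The class $\beta$ is the image of $1\in H^0(X;\mathbb Z)$ under the connecting homomorphism of $0\to I\to\mathbb Z\pi\to\mathbb Z\to0$. It is therefore represented by the cocycle with value $g_1-g_0$ on an edge labelled $g_0,g_1$. On a simplex labelled $g_0,\dots,g_j$, the resulting cocycle for $\lambda_j$ takes the value
$$(g_1-g_0)\wedge\dots\wedge(g_j-g_{j-1})=(g_1-g_0)\wedge\dots\wedge(g_j-g_0).\tag{1}$$
Two labels coincide, so this is zero. ∎

*Proof of D(1).* Lemma 6.1 gives one direction. For the other, suppose $\lambda_n(X)=0$, and let $K=\ker(I^{\otimes n}\to\Lambda^nI)$.

Choosing a loop in each homotopy class gives a map of $n$-fold joins $\pi^{*n}\to\Omega^{*n}$. Both joins are $(n-2)$-connected, and the map is an isomorphism on $\pi_{n-1}=H_{n-1}=I^{\otimes n}$. Its composite with $\Omega^{*n}\to\mathcal B_n(\Omega)$ factors through the natural simplicial map
$$\pi^{*n}\to\Delta(\pi)^{(n-1)}.$$
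On $(n-1)$-chains this is the projection $(\mathbb Z\pi)^{\otimes n}\to\Lambda^n\mathbb Z\pi$, which kills $K$.

The target is $(n-2)$-connected and $n\ge3$. By the Hurewicz theorem, the elements of $K$ become null-homotopic in it, and hence in $\mathcal B_n(\Omega)$. Lemma 2.3 with $r=d=n$ now gives an $n$-section. ∎

*Proof of D(2).* Let $\mathbb Z^w$ be the orientation module. By Poincaré duality, $\lambda_n(M)\neq0$ exactly when the element
$$\ell(M)=\lambda_n(M)\cap[M]\in(\Lambda^nI\otimes\mathbb Z^w)_{\pi_1M}$$
of the coinvariants is nonzero.

Put $G=\pi_1M$ and $H=\pi_1N$, and let $\pi$ be their free product. The classifying map of $M\#N$ factors through $M\vee N$. So, with suitable signs for the fundamental classes, $\ell(M\#N)$ is the image of $(\ell(M),\ell(N))$ under
$$(\Lambda^nI_G\otimes\mathbb Z^w)_G\oplus(\Lambda^nI_H\otimes\mathbb Z^w)_H\longrightarrow(\Lambda^nI_\pi\otimes\mathbb Z^w)_\pi.\tag{2}$$
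The augmentation ideal of a free product has the standard decomposition
$$I_\pi=\bigoplus_{\gamma\in\pi/G}\gamma I_G\ \oplus\bigoplus_{\gamma\in\pi/H}\gamma I_H.$$
Expand $\Lambda^nI_\pi$ accordingly. The terms involving just one summand form a $\pi$-module direct summand
$$\operatorname{Ind}_G^\pi\Lambda^nI_G\oplus\operatorname{Ind}_H^\pi\Lambda^nI_H.$$
By Shapiro's lemma, (2) is split injective. Now apply D(1). ∎

## 7. Proof of Theorem E

### Cyclic groups

Put $c_n=n!/\lfloor n/2\rfloor!$.

**Proposition 7.1.** For $G=\mathbb Z/m$ and $n\ge1$, the class $\lambda_n\in H^n(G;\Lambda^nI)$ has order $m/\gcd(m,c_n)$.

*Proof.* Call a finite $G$-CW complex $Z$ **$n$-universal** if the following holds for every subgroup $H$, with $d_H=\lfloor n/|H|\rfloor$. The fixed set $Z^H$ is empty if $d_H=0$. Otherwise it is nonempty, $(d_H-2)$-connected, and of dimension at most $d_H-1$.

The augmented chain complex of such a $Z$ gives an exact sequence
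$$0\to\widetilde H_{n-1}Z\to C_{n-1}Z\to\dots\to C_0Z\to\mathbb Z\to0.$$
It defines a class $e(Z)\in H^n(G;\widetilde H_{n-1}Z)$, natural under $G$-maps.

Any two $n$-universal complexes admit $G$-maps in both directions. Indeed, a cell of type $G/H$ has dimension at most $d_H-1$, so a map on its boundary extends in the $H$-fixed set of the target. The order of $e(Z)$ therefore depends only on $G$ and $n$.

The barycentric subdivision of $\Delta(G)^{(n-1)}$ is $n$-universal for $G$ and for each of its subgroups, because its $H$-fixed set is the $(d_H-1)$-skeleton of the simplex on $H\backslash G$. The oriented chain complex of $\Delta(G)$ has $C_j=\Lambda^{j+1}\mathbb ZG$, with reduced $(n-1)$-cycles $\Lambda^nI$. The chain map $(g_0,\dots,g_j)\mapsto g_0\wedge\dots\wedge g_j$ from the bar resolution, together with (1), shows that $e(\Delta(G)^{(n-1)})=\pm\lambda_n$.

Restriction to a Sylow $p$-subgroup preserves the $p$-part of the order of a class. So we may assume $G=\mathbb Z/p^a$. Write $p^{o(a,n)}$ for the order in question. Clearly $o(0,n)=0$. Let $a\ge1$ and $d=\lfloor n/p\rfloor$.

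The class $\beta$ has order $|G|$. Multiplication by $\beta$ is, up to sign, the connecting map of
$$0\to A\otimes I\to A\otimes\mathbb ZG\to A\to0,$$
so it is an isomorphism in positive degrees. If $d=0$, the join $G^{*n}$ is $n$-universal with class $\pm\beta^n$. Hence $o(a,n)=a$ in this case.

Now let $d\ge1$. Let $C\subset G$ have order $p$, and let $Z'$ be $d$-universal for $G/C$. Every nontrivial subgroup of $G$ contains $C$, so the join $Z=Z'*G^{*(n-d)}$ is $n$-universal for $G$. The augmented chain complex of a join is the shifted tensor product of those of its factors. Thus
$$e(Z)=\pm\inf\bigl(e(Z')\bigr)\cdot\beta^{n-d},$$
and $e(Z)$ has the same order as the inflation of $e(Z')$.

We compute this inflation. The module $A=\widetilde H_{d-1}Z'$ is torsion-free. Let $t$ generate $G/C$, and let $\nu$ be the norm of $G/C$. The norm of $G$ acts on $A$ as $p\nu$. The comparison map between the periodic resolutions of $G$ and $G/C$ is $p^{\lfloor j/2\rfloor}$ times the projection in degree $j$. There are two cases.

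- If $d=2r+1$, both cohomology groups equal $\ker\nu/(t-1)A$, and inflation is multiplication by $p^r$.
- If $d=2r$, inflation is the map $p^r:A^G/\nu A\to A^G/p\nu A$. This is $p^{r-1}$ times the injective map induced by multiplication by $p$.

In both cases,
$$o(a,n)=\max\{0,\ o(a-1,d)+1-\lceil d/2\rceil\}.$$
Legendre's formula gives
$$v_p(c_n)=\sum_{i\ge1}\bigl(\lfloor n/p^i\rfloor-\lfloor n/(2p^i)\rfloor\bigr)=\lceil d/2\rceil+v_p(c_d).$$
Induction on $a$ now yields $o(a,n)=\max\{0,a-v_p(c_n)\}$. ∎

*Proof of E(1).* A classifying space for $\mathbb Z/m$ is obtained from the lens space by attaching cells of dimension greater than $n$. So restriction to the lens space is injective on $H^n$ with any coefficients. Apply Proposition 7.1 and Theorem D(1). ∎

### Three-manifolds

**Lemma 7.2.** $\operatorname{dcat}(\mathbb RP^2\times S^1)=3$.

*Proof.* Write $\pi=\langle\varepsilon\rangle\times\mathbb Z$ with $\varepsilon^2=1$. If dcat were at most 2, Lemma 6.1 would give an equivariant simplicial map $f:S^2\times\mathbb R\to\Delta(\pi)^{(2)}$.

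Let $\mu:\Delta(\pi)^{(2)}\to\mathbb R$ be the affine extension of the projection $\pi\to\mathbb Z$. Then $\Gamma=\mu^{-1}(1/2)$ is a graph. A point fixed by $\varepsilon$ has support of the form $\{g,\varepsilon g\}$, so its $\mu$-value is an integer. Hence $\varepsilon$ acts freely on $\Gamma$.

The map $\mu f$ descends to a PL map $\mathbb RP^2\times\mathbb R\to\mathbb R$ commuting with integer translations. No vertex maps to $1/2$. The preimage $F$ of $1/2$ is therefore a closed surface, possibly disconnected, and it is homologous mod 2 to $\mathbb RP^2\times\{0\}$.

The generator $x\in H^1(\mathbb RP^2;\mathbb F_2)$ thus satisfies $x^2|_F\ne0$. But $x|_F$ is pulled back from the graph $\Gamma/\varepsilon$, a contradiction. ∎

*Proof of E(2).* We first determine the prime manifolds $N$ with $\operatorname{dcat}N\le2$. The two $S^2$-bundles over $S^1$ qualify, since they have category 2. Let $N$ be any other prime manifold.

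*Suppose $N$ is orientable and $\pi_1N$ is infinite.* Then $N$ is aspherical, so $\operatorname{dcat}N=3$ by Theorem A.

*Suppose $\pi_1N$ is finite.* By Perelman's theorem, $N$ is a spherical space form. Every subgroup of $\pi_1N$ whose order is a product of two primes, equal or not, is then cyclic.

If $|\pi_1N|$ divides $c_3=6$, then $N$ is $S^3$, $\mathbb RP^3$, $\pm L(3,1)$ or $\pm L(6,1)$. By E(1), $\operatorname{dcat}N\le2$.

Otherwise $\pi_1N$ has a cyclic subgroup whose order is 4, 9 or a prime at least 5. The corresponding cover has dcat equal to 3 by E(1), and hence so does $N$.

By Theorem D(2), these two cases show that any closed orientable 3-manifold with dcat at most 2 has as fundamental group a free product of cyclic groups. Such a group is virtually free.

*Suppose $N$ is non-orientable and $\operatorname{dcat}N\le2$.* Applying the last paragraph to the orientation cover shows that $\pi_1N$ is virtually free. It is also freely indecomposable, by the Kneser–Stallings theorem [He, Ch. 7]. Hillman [Hi] proved that a non-orientable indecomposable 3-dimensional Poincaré complex with virtually free fundamental group is homotopy equivalent to $\mathbb RP^2\times S^1$ or to the twisted $S^2$-bundle over $S^1$.

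Lemma 7.2 excludes the first possibility. In the second, $N$ is prime with fundamental group $\mathbb Z$, so it is an $S^2$-bundle [He, Ch. 5], contrary to our choice of $N$.

Theorem D(2) now shows that $\operatorname{dcat}M\le2$ exactly for the manifolds in the first two items of E(2). Among these, $S^3$ and $\mathbb RP^3$ have dcat equal to 1. The spaces $L(3,1)$ and $L(6,1)$ have a nonzero product of positive-degree classes over $\mathbb F_3$. Each remaining manifold on the list has infinite virtually free fundamental group. It therefore has a finite orientable cover with positive first Betti number, and this cover has such a product over $\mathbb Q$. Lemma 5.1(1) shows that all of these have dcat equal to 2. ∎

## References

- [CLOT] O. Cornea, G. Lupton, J. Oprea, D. Tanré, *Lusternik–Schnirelmann Category*, AMS, 2003.
- [D1] A. Dranishnikov, *An upper bound on the LS-category in presence of the fundamental group*, arXiv:1806.04475.
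- [D2] A. Dranishnikov, *On distributional topological complexity of groups and manifolds*, arXiv:2509.16759.
- [DG] N. Daundkar, J. M. García-Calcines, *New bounds on distributional sectional category and applications to distributional homotopic distance*, arXiv:2608.08298.
- [DJ] A. Dranishnikov, E. Jauhari, *Distributional topological complexity and LS-category*, arXiv:2401.04272.
- [He] J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, 1976.
- [Hi] J. A. Hillman, *Indecomposable $PD_3$-complexes*, arXiv:0808.1775.
- [J] E. Jauhari, *Distributional category of manifolds*, arXiv:2408.11036.
- [JK] E. Jauhari, B. Knudsen, *Motion planning invariants and families of subgroups*, arXiv:2609.30579.
- [JO] E. Jauhari, J. Oprea, *On distributional one-category, diagonal distributional complexity, and related invariants*, arXiv:2508.06973.
- [KR] M. Katz, Y. Rudyak, *Lusternik–Schnirelmann category and systolic category of low dimensional manifolds*, arXiv:math/0410456.
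- [KW] B. Knudsen, S. Weinberger, *Analog category and complexity*, arXiv:2401.15667.
- [M] J. Milnor, *Construction of universal bundles, II*, Ann. of Math. 63 (1956), 430–436.
- [S] A. S. Schwarz, *The genus of a fiber space*, Amer. Math. Soc. Transl. (2) 55 (1966), 49–140.
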